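# On Noisy Linear Systems Below the Spectral Threshold: Minimax Rates and Applications to Error-in-Variables Regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a linear functional of the solution of a linear system whose $n\times p$ matrix is observed in Gaussian noise, with $n\asymp p$. Let $m=\sqrt{np}$, and let $\rho$ be the smallest nonzero singular value, in units where $\rho=1$ is the threshold for spectral detection. Guarantees for singular value truncation require $\rho$ to exceed this threshold. We determine what is possible below it. If the rank $r$ satisfies $\log m\ll r\ll m$, the minimax relative error is $m^{-(2/\pi)\arctan\rho+o(1)}$ for every fixed $\rho\le1$. If the rank is fixed, the error is of order $\min\{1,m^{-1/2}\rho^{1-2r}\}$. For every rank, we locate up to constants the signal strength at which estimation becomes possible. It is never larger than order $1/\log m$. As a consequence, error-in-variables regression can predict consistently when no principal component of the design can be recovered from its noisy observation.

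## 1 Introduction

Let $A\in\mathbb R^{n\times p}$ be a deterministic matrix, let $b$ lie in its column space, and let $\ell$ lie in its row space. All solutions of $Ax=b$ then give the same value of $\langle \ell,x\rangle$, namely
$$\theta=\ell^TA^\dagger b .$$
We wish to estimate $\theta$ from
$$Z=A+W,\qquad \tilde b=b+\tau_1w_b,\qquad \tilde\ell=\ell+\tau_2w_\ell . \tag{1}$$
The entries of $W,w_b,w_\ell$ are independent $N(0,1/m)$ variables, where $m=\sqrt{np}$. We allow $\tau_1=\tau_2=0$. Any other noise level $\sigma$ in the matrix reduces to this one after division by $\sigma\sqrt m$.

The standard approach truncates the singular value decomposition of $Z$ and inverts what remains. It relies on the smallest nonzero singular value $\rho$ of $A$ standing out from the noise. In a matrix of fixed rank, a component with singular value below $1$ produces no outlier in the spectrum of $Z$, and the leading singular vectors of $Z$ are asymptotically orthogonal to it (Benaych-Georges and Nadakuditi, 2012). However, $\theta$ is a single number, and estimating it need not require these vectors. We ask:

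> **Q1:** At what rate can $\theta$ be estimated when $\rho$ is a constant below the spectral threshold?
>
> **Q2:** How fast can $\rho$ tend to zero before estimation becomes impossible?

### 1.1 Contributions

*The exponent below the threshold.* For Q1, we prove that the minimax exponent is $(2/\pi)\arctan\rho$ whenever $\log m\ll\operatorname{rank}(A)\ll m$. It is positive for every $\rho>0$, and it reaches the parametric value $1/2$ exactly at the threshold.

*The weakest usable signal.* For Q2, we find the minimax rate at every fixed rank and the critical signal strength at every rank. The latter is of order $m^{-1/(4r-2)}$ at fixed rank $r$, and of order $1/\log m$ when the rank is unrestricted.

*Error-in-variables regression.* We obtain prediction guarantees for fixed designs whose singular values are polynomially smaller than the operator norm of the measurement error.

### 1.2 Organization

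Section 2 defines the estimator, and Section 3 lists the assumptions. Section 4 states the results, and Section 5 applies them to regression. Section 6 compares them with earlier work, and Section 7 records what remains open. The appendices contain the proofs.

### 1.3 Notation

Put $a=n/m$, so that $p/m=1/a$. We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $A^\dagger$ for the pseudoinverse. Let
$$\mathcal H(A)=\begin{pmatrix}0&A\\A^T&0\end{pmatrix}.$$
Matrices of size $n+p$ are split into blocks in the same way. Positive constants $c,C$ may change between appearances. They depend only on the constant $\kappa$ of Section 3, unless we state otherwise.

## 2 Resolvent Fitting

### 2.1 Spectral Parameters

Write $A=\sum_jt_ju_jv_j^T$ for the singular value decomposition, and set $\beta_j=u_j^Tb$ and $\gamma_j=v_j^T\ell$. Let $\Pi(r,\rho)$ be the set of lists $\pi=(t_j,\beta_j,\gamma_j)_{j\le r}$ with $t_j\ge\rho$ and $\|\beta\|,\|\gamma\|\le1$. Shorter lists are padded with terms having $\beta_j=\gamma_j=0$. Define
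$$\theta(\pi)=\sum_j\frac{\beta_j\gamma_j}{t_j},\qquad
M_\pi(\omega_1,\omega_2)=\sum_j\frac1{\omega_1\omega_2-t_j^2}\begin{pmatrix}\omega_2\beta_j^2&t_j\beta_j\gamma_j\\t_j\beta_j\gamma_j&\omega_1\gamma_j^2\end{pmatrix}.$$
For the true list, $\theta(\pi)=\theta$.

### 2.2 Description of the Algorithm

The inputs are $r$, $\rho$, and a tuning parameter $0<\eta\le1/(2+2\kappa)$. Let $\mathcal Z_\eta=\{z\in\mathbb C:\operatorname{Im}z\ge\eta,\ |z|\le1/\eta\}$.

*I: Resolvent statistics.* For $\operatorname{Im}z>0$, compute
$$R=(zI-\mathcal H(Z))^{-1},\qquad g_i=\tfrac1m\operatorname{tr}R_{ii},\qquad \omega_1=z-g_2,\qquad\omega_2=z-g_1,$$
and
$$\widehat M(z)=\tilde B^TR\tilde B-\operatorname{diag}(\tau_1^2g_1,\tau_2^2g_2),\qquad \tilde B=\begin{pmatrix}\tilde b&0\\0&\tilde\ell\end{pmatrix}.$$

*II: Fitting.* Choose $\hat\pi\in\Pi(r,\rho)$ that minimizes
$$\Delta(\pi)=\sup_{z\in\mathcal Z_\eta}\big\|\widehat M(z)-M_\pi(\omega_1(z),\omega_2(z))\big\|$$
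to within $m^{-1/2}$, and output $\hat\theta=\theta(\hat\pi)$. Taking the first such list in a countable dense subset makes the choice measurable.

### 2.3 A Useful Property

Let $B$ be $\tilde B$ without its noise, and let $\Omega=\operatorname{diag}(\omega_1I_n,\omega_2I_p)$. In the singular bases of $A$, inverting $2\times2$ blocks shows that the true list satisfies
$$M_\pi(\omega_1,\omega_2)=B^T(\Omega-\mathcal H(A))^{-1}B. \tag{2}$$
We will show that $\widehat M$ estimates this matrix with error $O(m^{-1/2})$. Its off-diagonal entry is a function of $\xi=\omega_1\omega_2$ whose value at $\xi=0$ is $-\theta$. The noise keeps the available values of $\xi$ away from zero, so Step II performs an extrapolation.

## 3 Problem Setup

**Assumption 3.1 (Noise and dimensions).** Model (1) holds with known $\tau_1,\tau_2$. For a constant $\kappa\ge1$, we have $\tau_1,\tau_2\in[0,\kappa]$ and $1/\kappa\le a\le\kappa$.

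The rates will be the same whether $b$ and $\ell$ are exact or noisy.

**Assumption 3.2 (Subspace inclusion).** The vector $b$ lies in the column space of $A$, the vector $\ell$ lies in its row space, and $\|b\|,\|\ell\|\le1$.

The first inclusion makes the system solvable. The second makes $\theta$ independent of the solution chosen. Both hold automatically when $A$ is invertible.

**Assumption 3.3 (Spectrum).** The rank of $A$ is at most $r$, and its nonzero singular values are at least $\rho$.

There is no upper bound on $\|A\|$, no condition on gaps between singular values, and no incoherence condition.

These assumptions give $|\theta|\le1/\rho$. We measure error relative to this range:
$$\mathcal R(r,\rho)=\inf_{\hat\theta}\ \sup_{(A,b,\ell)}\ \rho\,\mathbb E|\hat\theta-\theta|,$$
where the supremum is over triples satisfying Assumptions 3.2 and 3.3. The zero estimator shows that $\mathcal R\le1$.

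## 4 Main Results

### 4.1 The Exponent Below the Threshold

> **Q1:** At what rate can $\theta$ be estimated when $\rho$ is a constant below the spectral threshold?

**Theorem 4.1.** *Let Assumption 3.1 hold and fix $\rho>0$. Suppose that $m\to\infty$, $r/\log m\to\infty$ and $r/m\to0$. Then*
$$\mathcal R(r,\rho)=m^{-\alpha(\rho)+o(1)},\qquad \alpha(\rho)=\min\Big\{\frac12,\ \frac2\pi\arctan\rho\Big\}.$$
*For $\rho<1$, resolvent fitting with a sufficiently small fixed $\eta$ attains any exponent below $\alpha(\rho)$.*

*Interpretation.* The spectral threshold marks the end of the parametric exponent, but polynomial accuracy persists at every constant signal strength. For example, $\rho=1/\sqrt3$ gives the exponent $1/3$, and $\rho=\sqrt2-1$ gives $1/4$.

For $\rho<1$, the number $2\alpha(\rho)$ is the probability that planar Brownian motion from the origin reaches the unit circle before the slit $[\rho^2,1)$. The data determine the function in (2) outside the circle, its poles inside the circle lie on the slit, and we need its value at the origin.

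### 4.2 The Weakest Usable Signal

> **Q2:** How fast can $\rho$ tend to zero before estimation becomes impossible?

**Theorem 4.2.** *Let Assumption 3.1 hold and fix $r\ge1$. For all sufficiently large $m$, uniformly in $0<\rho\le1$,*
$$\mathcal R(r,\rho)\asymp\min\Big\{1,\ \frac1{\sqrt m\,\rho^{2r-1}}\Big\},$$
*with constants depending only on $r$ and $\kappa$.*

To treat all ranks together, define
$$\rho_*(r)=\max_{1\le j\le r}\ \frac1j\,m^{-1/(4j-2)} .$$

**Theorem 4.3.** *Let Assumption 3.1 hold. For $m\ge C$, all $1\le r\le\min(n,p)$ and all $0<\rho\le1$,*
$$\mathcal R(r,\rho)\le C\min\big\{m^{-c\rho},\ (\rho_*(r)/\rho)^c\big\}.$$
*Conversely, $\mathcal R(r,\rho)\ge c$ whenever $\rho\le c\rho_*(r)$.*

Resolvent fitting with $\eta=1/(2+2\kappa)$ attains the upper bounds in both theorems.

*Interpretation.* At fixed rank, each additional component costs a factor $\rho^{-2}$. The effect saturates at rank of order $\log m$, beyond which $\rho_*\asymp1/\log m$. In particular, $\theta$ can be estimated with vanishing relative error for every matrix, including an invertible one, as soon as $\rho\log m\to\infty$.

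### 4.3 Discussion

*Computation.* Step II is a nonconvex problem in $3r$ variables, and we claim no running time for it. The upper bound in Theorem 4.1 uses only the off-diagonal entry of $M_\pi$ and the inequality $\sum_j|\beta_j\gamma_j|\le1$. For that theorem, one can instead fit this entry over all signed measures on $[\rho,\infty)$ of total variation at most one. This problem is convex and does not involve $r$.

*The diagonal entries.* The proof of Theorem 4.2 uses the whole matrix $M_\pi$. The difference of two such matrices has a determinant whose double poles cancel. This cancellation produces the exponent $2r-1$.

## 5 Error-in-Variables Regression

Let $X\in\mathbb R^{n\times p}$ be a fixed design. We observe $X$ with independent $N(0,\sigma^2)$ errors in its entries, and we observe $X\beta^\star$ with independent $N(0,\sigma_y^2)$ errors. The two sets of errors are independent, and both variances are known. The target is the mean response $\langle x,\beta^\star\rangle$ at a known nonzero point $x$ in the row space of $X$.

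**Corollary 5.1.** *Suppose that $1/\kappa\le a\le\kappa$, $\operatorname{rank}(X)\le r$, $\|X\beta^\star\|\le d\sqrt n$ and $\sigma_y\le\kappa d\sqrt a$. Suppose also that the nonzero singular values of $X$ are at least $s$. Put $\rho=s/(\sigma\sqrt m)$. Then the minimax mean absolute error for $\langle x,\beta^\star\rangle$ is at most*
$$\frac{d\sqrt n\,\|x\|}{s}\,\mathcal R(r,\rho).$$

*Proof.* Take $A=X/(\sigma\sqrt m)$, $b=X\beta^\star/(d\sqrt n)$ and $\ell=x/\|x\|$. The assumptions of Section 3 hold, and
$$\langle x,\beta^\star\rangle=x^TX^\dagger X\beta^\star=\frac{d\sqrt n\,\|x\|}{\sigma\sqrt m}\,\theta.\qquad\blacksquare$$

Suppose that $r$ and $d$ are fixed, the nonzero singular values are all of order $s$, and $x$ has the size of a typical row, so that $\|x\|=O(s/\sqrt n)$. Prediction is then consistent when
$$s\gg\sigma\, m^{(r-1)/(2r-1)} .$$
With two factors this reads $s\gg\sigma m^{1/3}$, while the measurement error has operator norm of order $\sigma m^{1/2}$.

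## 6 Related Works

### 6.1 Error-in-Variables and Noisy Operators

Agarwal, Shah and Shen (2020) analyze principal component regression with a fixed design. They show that it recovers the minimum-norm solution and predicts well under a row space inclusion, which is the condition we adopt in Assumption 3.2. Their guarantees require a signal-to-noise ratio, comparable to $\rho$, that exceeds a large constant. They also give a partial converse for recovering the whole solution when this ratio is bounded. They allow more general noise and missing entries. We treat Gaussian noise and a single functional, and we cover $\rho<1$ and $\rho\to0$.

For inverse problems with a noisy operator, Efromovich and Koltchinskii (2001) and Hoffmann and Reiss (2008) restrict the inversion to a subspace on which it is stable. Our class supplies no such subspace.

### 6.2 Weak Factors

Yan and Wainwright (2024) obtain optimal inference for missing entries of a low-rank panel by first estimating its singular subspaces. Armstrong, Weidner and Zeleneev (2022) allow arbitrarily weak factors, but their target is the coefficient of a regressor that is not itself of low rank. Our target is a function of the weak components themselves. We know of no earlier minimax rate for it below the spectral threshold.

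### 6.3 Random Matrix Methods

Resolvent approximations for signal-plus-noise matrices are due to Dozier and Silverstein (2007) and, for bilinear forms, to Hachem, Loubaton, Najim and Vallet (2013). Lemma A.1 is a Gaussian version of these results, proved here so that no bound on $\|A\|$ is needed. Vallet, Loubaton and Mestre (2012) use such approximations to estimate subspace projections when the signal and noise parts of the spectrum separate. Our extrapolation step needs no separation.

### 6.4 Functional Estimation

Kong and Valiant (2018) use polynomial approximation of a matrix inverse to estimate explained variance in random-design regression with few samples. Lower bounds by moment matching go back to Lepski, Nemirovski and Spokoiny (1999). Polyanskiy, Suresh and Wu (2017) solve a related dual linear program by complex analysis, and Trefethen (2020) explains how harmonic measure governs noisy analytic continuation. Rates that depend on the number of atoms are familiar from finite mixtures (Heinrich and Kahn, 2018). We use these ideas.

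Two further ingredients adapt them to our problem. One is the determinant argument in Lemma A.2. The other is a prior whose posterior is exactly a truncated Gaussian, in Lemma B.2.

## 7 Conclusion

We have determined the minimax rate at fixed rank, the minimax exponent for $\log m\ll r\ll m$, and the critical signal strength at every rank. We have not determined the exact exponent when $r\asymp\log m$ or $r\asymp m$, although Theorem 4.3 shows that it is positive for each fixed $\rho$. Unknown or unequal noise variances and diverging aspect ratios also remain open.

## Appendix A. Proofs of the Upper Bounds

Constants in this appendix may depend on $\eta$. Let $\pi$ be the true list, and put
$$\delta=\sup_{z\in\mathcal Z_\eta}\|(M_\pi-M_{\hat\pi})(\omega_1(z),\omega_2(z))\|\le2\Delta(\pi)+m^{-1/2}.$$
Join $\pi$ and $\hat\pi$ into one list of $2r$ terms, with signs $\varsigma_j=1$ for the first and $\varsigma_j=-1$ for the second. Define
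$$f=\sum_j\frac{\varsigma_jt_j\beta_j\gamma_j}{\xi-t_j^2},\quad f_1=\sum_j\frac{\varsigma_j\beta_j^2}{\xi-t_j^2},\quad f_2=\sum_j\frac{\varsigma_j\gamma_j^2}{\xi-t_j^2},\quad D=f^2-\xi f_1f_2 .$$
Then $|f(0)|=|\hat\theta-\theta|\le2/\rho$ and $D(0)=f(0)^2$.

Write $\hat\xi(z)=\omega_1(z)\omega_2(z)$. At $\xi=\hat\xi(z)$, the off-diagonal entry of $M_\pi-M_{\hat\pi}$ is $f$, and its determinant is $-D$. Hence
$$|f(\hat\xi(z))|\le\delta,\qquad|D(\hat\xi(z))|\le\delta^2\qquad(z\in\mathcal Z_\eta). \tag{3}$$

For $y>0$, both $\omega_1(iy)/i$ and $\omega_2(iy)/i$ are real and lie in $[y,y+\kappa/y]$. Put $L=1+\kappa$. As $y$ runs over $[1,2L]$, the continuous function $-\hat\xi(iy)$ therefore covers $[L^2,4L^2]$. Thus
$$|D(-x)|\le\delta^2\qquad(L^2\le x\le4L^2). \tag{4}$$

*Key lemmas.* The following three lemmas are proved in Sections A.1–A.3.

**Lemma A.1.** *We have $\mathbb E\delta\le Cm^{-1/2}$. Moreover, the quantity*
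$$\nu=\sup_{z\in\mathcal Z_\eta}\max\big\{|g_1-a/\omega_1|,\ |g_2-1/(a\omega_2)|\big\}$$
*satisfies $\mathbb E\big(\nu-2r/(m\eta)\big)_+\le Cm^{-1/2}$.*

**Lemma A.2.** *If $\rho\le1$ and $0\le x\le4L^2$, then $|D(-x)|\le\delta^2\big(C/(x+\rho^2)\big)^{2r}$.*

**Lemma A.3.** *There is an absolute constant $c_0\in(0,1]$ such that, for every $Y\ge\rho$,*
$$\rho|\hat\theta-\theta|\le12\Big(\sup_{Y\le s\le2Y}\rho\,|D(-s^2)|^{1/2}\Big)^{c_0\rho/Y}.$$

*Completing the upper bound in Theorem 4.2.* Lemma A.2 at $x=0$ gives $\rho|\hat\theta-\theta|\le C^r\delta\rho^{1-2r}$. Take expectations, and also use $\rho|\hat\theta-\theta|\le2$.

*Completing the upper bound in Theorem 4.3.* Apply Lemma A.3 with $Y=L$. By (4), Lemma A.1 and Jensen's inequality,
$$\rho\,\mathbb E|\hat\theta-\theta|\le Cm^{-c\rho}. \tag{5}$$
For the other bound we may assume $\rho\ge\rho_*$.

Suppose that $r\rho\le1$, and take $Y=r\rho$. By Lemma A.2, the supremum in Lemma A.3 is at most $\delta(C/(r\rho))^{2r-1}$. Jensen's inequality gives
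$$\rho\,\mathbb E|\hat\theta-\theta|\le C\Big(\frac{m^{-1/(4r-2)}}{r\rho}\Big)^{c_0(2r-1)/r}\le C(\rho_*/\rho)^{c_0}.$$

Suppose instead that $r\rho>1$. If $r<\log m$, then
$$\rho/\rho_*\le r\rho\, m^{1/(4r-2)}\le(\rho\log m)\,m^{\rho/2}.$$
If $r\ge\log m$, the index $j=\lceil\log m\rceil$ gives $\rho/\rho_*\le C\rho\log m$. In both cases $\rho/\rho_*\le Cm^{2\rho}$, so (5) proves the claim.

*Completing the upper bound in Theorem 4.1.* It suffices to treat $\rho<1$, since the parameter class shrinks as $\rho$ grows and $\alpha(\rho)\to1/2$ as $\rho\uparrow1$. Fix $0<\epsilon<\rho^2$, and allow constants to depend on $\epsilon$. Let
$$\Gamma=\{(1+\epsilon)e^{i\phi}:\epsilon\le\phi\le\pi-\epsilon\}.$$
Choose a compact neighborhood $\Gamma^+$ of $\Gamma$ inside $\{|\xi|>1,\ \operatorname{Im}\xi>0\}$. On this region $\operatorname{Im}(\xi+1/\xi)>0$. The principal square root
$$z(\xi)=(\xi+1/\xi+a+1/a)^{1/2}$$
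is therefore holomorphic there, and it maps $\Gamma^+$ into $\mathcal Z_\eta$ if $\eta$ is small enough.

Suppose that $\nu<\eta$. For $z\in\mathcal Z_\eta$, the definition of $\nu$ gives
$$|z-\omega_1-1/(a\omega_2)|\le\nu,\qquad|z-\omega_2-a/\omega_1|\le\nu. \tag{6}$$
Taking imaginary parts yields
$$\operatorname{Im}\omega_1>\frac{\operatorname{Im}\omega_2}{a|\omega_2|^2},\qquad \operatorname{Im}\omega_2>\frac{a\operatorname{Im}\omega_1}{|\omega_1|^2},$$
so $|\hat\xi|>1$. Multiplying the two approximations in (6) yields
$$z^2=\hat\xi+1/\hat\xi+a+1/a+O(\nu).$$
At $z=z(\xi)$ this says that $(\hat\xi-\xi)(1-1/(\xi\hat\xi))=O(\nu)$. Hence $|\hat\xi(z(\xi))-\xi|\le C\nu$ on $\Gamma^+$.

If $\nu$ is below a small constant, Rouché's theorem now shows that $\Gamma\subset\hat\xi(\mathcal Z_\eta)$. Since $r/m\to0$, Lemma A.1 and Markov's inequality show that this fails with probability at most $Cm^{-1/2}$. When it holds, (3) gives $|f|\le\delta$ on $\Gamma$, and by conjugation on its mirror image $\Gamma^*$.

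Consider the domain
$$\mathcal D_\epsilon=\{\xi:|\xi|<1+\epsilon,\ \operatorname{dist}(\xi,[\rho^2,\infty))>\epsilon\}.$$
On its closure, $t/|\xi-t^2|\le2/\epsilon$ for every $t\ge\rho$, so $|f|\le4/\epsilon$. Let $h_\epsilon$ be the harmonic measure at $0$ of $\partial\mathcal D_\epsilon\cap(\Gamma\cup\Gamma^*)$. The two-constants theorem (Appendix C) gives $|f(0)|\le C\delta^{h_\epsilon}$. Therefore
$$\mathbb E|\hat\theta-\theta|\le Cm^{-h_\epsilon/2}.$$
Lemma C.1 gives $\liminf_{\epsilon\to0}h_\epsilon\ge2\alpha(\rho)$, which completes the proof. $\blacksquare$

### A.1 Proof of Lemma A.1

Fix $z$ with $\operatorname{Im}z\ge\eta/2$. Since $\operatorname{Im}g_i\le0$, we have $\operatorname{Im}\omega_i\ge\operatorname{Im}z$. The three matrices
$$R,\qquad R_0=(\Omega-\mathcal H(A))^{-1},\qquad \bar R_0=(\mathbb E\Omega-\mathcal H(A))^{-1}$$
thus have norm at most $1/\operatorname{Im}z$.

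We have $dR=R\,\mathcal H(dW)R$. It follows that $g_1$, $g_2$ and the entries of $B^TRB$ are $C$-Lipschitz functions of $W$ in Frobenius norm. By the Gaussian Poincaré inequality, each has variance at most $C/m$.

Gaussian integration by parts gives
$$\mathbb E[\mathcal H(W)R]=\mathbb E\left[\begin{pmatrix}g_2I&R_{21}^T/m\\R_{12}^T/m&g_1I\end{pmatrix}R\right].$$
Substituting this into $(zI-\mathcal H(A)-\mathcal H(W))R=I$, we obtain, in operator norm,
$$I=\mathbb E[(\Omega-\mathcal H(A))R]+O(1/m)=(\mathbb E\Omega-\mathcal H(A))\,\mathbb ER+O(m^{-1/2}).$$
So $\|\mathbb ER-\bar R_0\|\le Cm^{-1/2}$. The resolvent identity gives $\mathbb E\|R_0-\bar R_0\|\le Cm^{-1/2}$. Combining these with the variance bounds,
$$\mathbb E\|B^T(R-R_0)B\|+\sum_{i=1}^2\mathbb E\big|g_i-\tfrac1m\operatorname{tr}(R_0)_{ii}\big|\le Cm^{-1/2}. \tag{7}$$

Given $Z$, each entry of $\widehat M-B^TRB$ is a centered Gaussian polynomial of degree at most two. Its variance is at most $C(\|R\|^2/m+\|R\|_F^2/m^2)\le C/m$. By (2) and (7),
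$$\mathbb E\|\widehat M-M_\pi(\omega_1,\omega_2)\|\le Cm^{-1/2}.$$

All of these differences are holomorphic in $z$. By the mean value property, their suprema on $\mathcal Z_\eta$ are at most $C$ times the integrals of their norms over the $\eta/2$-neighborhood of $\mathcal Z_\eta$. The bounds therefore also hold with the supremum inside the expectation. This proves the claim about $\delta$.

Finally, $(R_0)_{11}$ equals $I/\omega_1$ on the orthogonal complement of the column space of $A$. Thus
$$|m^{-1}\operatorname{tr}(R_0)_{11}-a/\omega_1|\le2r/(m\eta)$$
on $\mathcal Z_\eta$. The other block is treated in the same way, which proves the claim about $\nu$. $\blacksquare$

### A.2 Proof of Lemma A.2

Expand
$$D(\xi)=\sum_{j,k}\varsigma_j\varsigma_k\frac{t_jt_k\beta_j\gamma_j\beta_k\gamma_k-\xi\beta_j^2\gamma_k^2}{(\xi-t_j^2)(\xi-t_k^2)}.$$
A term with $j=k$ simplifies to $-\beta_j^2\gamma_j^2/(\xi-t_j^2)$. Hence, with $Q(x)=\prod_{j=1}^{2r}(x+t_j^2)$, the function $P(x)=D(-x)Q(x)$ is a polynomial of degree less than $2r$.

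By (4), $|P|\le\delta^2Q(4L^2)$ on $[L^2,4L^2]$. Chebyshev's bound on the growth of a polynomial outside an interval gives $|P|\le3^{2r}\delta^2Q(4L^2)$ on $[0,4L^2]$. Divide by $Q(x)$ and use
$$\frac{4L^2+t_j^2}{x+t_j^2}\le\frac{4L^2+\rho^2}{x+\rho^2}.\qquad\blacksquare$$

### A.3 Proof of Lemma A.3

Let $d(s)$ be the distance from $s\in\mathbb C$ to $\{\pm it:t\ge\rho\}$. By partial fractions, both $|t/(s^2+t^2)|$ and $|s/(s^2+t^2)|$ are at most $1/d(s)$ for $t\ge\rho$. Hence $|D(-s^2)|\le8/d(s)^2$.

The function $\psi(s)=\rho^2D(-s^2)/128$ is therefore holomorphic and bounded by $1$ on the half-plane $\operatorname{Re}s\ge\rho/4$ and on the disc $|s|\le3\rho/4$. Let $K=\sup_{[Y,2Y]}|\psi|\le1$. We may assume $K>0$.

On the half-plane, consider the Green potential
$$u(s)=\frac1Y\int_Y^{2Y}\log\Big|\frac{s+y-\rho/2}{s-y}\Big|\,dy .$$
It is continuous, harmonic off $[Y,2Y]$, and zero on the boundary line. Its integrand lies between $0$ and $\log(1+4Y/|s-y|)$, so $0\le u\le C_0$ for an absolute constant $C_0$. On $[\rho/2,3\rho/4]$ we have $u\ge\log(1+\rho/(4Y))\ge\rho/(8Y)$.

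The maximum principle gives $\log|\psi|\le(u/C_0)\log K$ on the half-plane. Thus $|\psi|\le K^{\rho/(8C_0Y)}$ on $[\rho/2,3\rho/4]$.

Now apply the two-constants theorem to the disc $|s|<3\rho/4$ with this segment removed. By scaling, the harmonic measure of the segment at $0$ is a positive absolute constant. We obtain $|\psi(0)|\le K^{c_0\rho/Y}$. Taking square roots proves the lemma. $\blacksquare$

## Appendix B. Proofs of the Lower Bounds

Adding independent noise cannot help an estimator, so we take $\tau_1=\tau_2=0$. We use Le Cam's inequality in the following form. If two priors are supported on $\{\theta=\theta_+\}$ and $\{\theta=\theta_-\}$, and the resulting laws of the data have total variation distance $v$, then the minimax mean absolute error is at least $|\theta_+-\theta_-|(1-v)/2$.

*Key lemmas.* For a signed measure $q$ on $(0,\infty)$, let $\|q\|_1$ be its total variation norm, and put
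$$\theta(q)=\int t^{-1}dq,\qquad\mu_k(q)=\int t^{2k+1}dq\quad(k\ge0).$$

**Lemma B.1.** *For all $r\ge1$ and $\rho>0$, $\mathcal R(r,\rho)\ge c\min\{1,m^{-1/2}/\rho\}$.*

**Lemma B.2.** *Fix $0<\epsilon\le1/5$. There are $c_\epsilon,m_\epsilon>0$, depending only on $\epsilon$ and $\kappa$, with the following property. Let $q=\sum_{j=1}^Jq_j\delta_{t_j}$, where $2\le J\le\min(r,\log^2m)$, $\|q\|_1\le1/8$, and every $t_j$ lies in $I_\epsilon=[\rho/(1-\epsilon),1-\epsilon]$. If $m\ge m_\epsilon$ and*
$$\sum_{k\ge0}(1+\epsilon)^k|\mu_k(q)|\le c_\epsilon m^{-1/2}, \tag{8}$$
*then $\mathcal R(r,\rho)\ge\rho|\theta(q)|/2$.*

**Lemma B.3.** *For each $j\ge2$, there is a signed measure $q$ on at most $j$ points of $[2\rho,32j\rho]$ such that $\|q\|_1\le1$, $\mu_0(q)=\dots=\mu_{j-2}(q)=0$ and $\theta(q)\ge1/(8\rho)$.*

Zero weights are allowed in Lemma B.2. The lemmas are proved in Sections B.1–B.3.

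*Completing the lower bounds in Theorems 4.2 and 4.3.* Suppose that $2\le j\le\min(r,\log^2m)$ and $64j\rho\le1$. Multiply the measure of Lemma B.3 by $\lambda\in(0,1/8]$, and take $\epsilon=1/5$. The left side of (8) is at most
$$\lambda\sum_{k\ge j-1}(6/5)^k(32j\rho)^{2k+1}\le\lambda(Cj\rho)^{2j-1}.$$
Choosing $\lambda$ as large as (8) permits, Lemma B.2 gives
$$\mathcal R(r,\rho)\ge c\min\big\{1,\ m^{-1/2}(Cj\rho)^{1-2j}\big\}. \tag{9}$$

For Theorem 4.2, take $j=r$. The remaining cases, $r=1$ and $\rho>1/(64r)$, follow from Lemma B.1.

For Theorem 4.3, let $j$ attain the maximum defining $\rho_*$. Then $j\le C\log m$: this is clear if $r<\log m$, and otherwise $1/j\ge\rho_*\ge c/\log m$. The hypothesis $\rho\le c\rho_*$ reads $j\rho\le c\,m^{-1/(4j-2)}$. For small $c$, inequality (9) gives a constant lower bound if $j\ge2$. Lemma B.1 does so if $j=1$.

*Completing the lower bound in Theorem 4.1.* Lemma B.1 covers $\rho\ge1$. Let $\rho<1$, and fix $\epsilon\le1/5$ so small that $I_\epsilon$ has positive length. Choose an integer $N=O_\epsilon(\log m)$ with
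$$\sum_{k\ge N}(1+\epsilon)^k(1-\epsilon)^{2k}\le1/m,$$
and put $\zeta=m^{-1/2-\epsilon}$.

Let $v$ be the maximum of $\theta(q)$ over signed measures on $I_\epsilon$ satisfying $\|q\|_1\le1$ and $|\mu_k(q)|\le\zeta(1+\epsilon)^{-k}$ for $k<N$. The unit ball of measures is weak-$*$ compact, so the minimax theorem gives
$$v=\min_{P}\Big\{\sup_{t\in I_\epsilon}|t^{-1}-tP(t^2)|+\zeta\sum_{k<N}|P_k|(1+\epsilon)^{-k}\Big\},$$
where $P(\xi)=\sum_{k<N}P_k\xi^k$.

For a minimizing $P$, the polynomial $1-\xi P(\xi)$ equals $1$ at the origin. Its modulus is at most $v$ on the slit $\{t^2:t\in I_\epsilon\}$, and at most $1+v/\zeta$ on the circle $|\xi|=1/(1+\epsilon)$. The circle encloses the slit. Let $h'_\epsilon<1$ be the harmonic measure of the circle at $0$ in the domain between them. The two-constants theorem gives
$$1\le v^{1-h'_\epsilon}(1+v/\zeta)^{h'_\epsilon}.$$
For large $m$ this rules out $v\le\zeta$. It then gives $v\ge\zeta^{h'_\epsilon}/2$.

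By Carathéodory's theorem, there is a maximizing $q$ with at most $N+2$ atoms. For large $m$, this number is at most $\min(r,\log^2m)$, and the left side of (8) is at most $N\zeta+1/m\le c_\epsilon m^{-1/2}$. Lemma B.2, applied to $q/8$, yields
$$\mathcal R(r,\rho)\ge\frac\rho{32}\,m^{-(1/2+\epsilon)h'_\epsilon}.$$
Lemma C.1 gives $\limsup_{\epsilon\to0}h'_\epsilon\le2\alpha(\rho)$, which completes the proof. $\blacksquare$

### B.1 Proof of Lemma B.1

Fix unit vectors $b,\ell$, and let $A=t\,b\ell^T$ with $t\in\{\rho,\rho+d\}$, where $d=\min(\rho,m^{-1/2})$. The Kullback–Leibler divergence between the two laws is $md^2/2\le1/2$. The values $\theta=1/t$ differ by at least $d/(2\rho^2)$. Apply Pinsker's and Le Cam's inequalities. $\blacksquare$

### B.2 Proof of Lemma B.2

By transposition, assume $n\le p$. Constants may depend on $\epsilon$. All $o(1)$ terms are uniform over the measures allowed in the lemma.

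*Step 1: The two priors.* Set $(\beta_1,\gamma_1)=(1/2,2q_1)$ and $(\beta_2,\gamma_2)=(2q_2,1/2)$. For $j\ge3$, set $\beta_j=|q_j|^{1/2}$ and $\gamma_j=\operatorname{sign}(q_j)|q_j|^{1/2}$. Then $\beta_j\gamma_j=q_j$, and both $\|\beta\|^2$ and $\|\gamma\|^2$ lie in $[1/4,1/2]$.

Let $\mathcal K$ be the compact set of pairs $U\in\mathbb R^{n\times J}$, $V\in\mathbb R^{p\times J}$ with $\|U^TU-I\|\le\epsilon$ and $\|V^TV-I\|\le\epsilon$. Denote their columns by $u_j,v_j$. For $(U,V)\in\mathcal K$, put
$$A=U\operatorname{diag}(t)V^T,\qquad b=U\beta,\qquad\ell=\pm V\gamma .$$
The nonzero singular values of $A$ lie in $[\rho,1]$, and Assumptions 3.2 and 3.3 hold. Since $U$ and $V$ have full column rank,
$$\theta=\pm\gamma^T\operatorname{diag}(t)^{-1}\beta=\pm\theta(q).$$

Under both signs, draw $(U,V)$ from the density proportional to
$$\mathbf 1_{\mathcal K}\exp\Big(\frac m2\|A\|_F^2-\frac m2\sum_j\big[(a+t_j^2)\|u_j\|^2+(a^{-1}+t_j^2)\|v_j\|^2\big]\Big).$$
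The law of $Z$ does not depend on the sign. The likelihood is proportional to $\exp(m\operatorname{tr}(Z^TA)-m\|A\|_F^2/2)$, and its second term cancels the first term of the prior. The posterior of $(U,V)$ given $Z$ is thus proportional to
$$\mathbf 1_{\mathcal K}\prod_j\exp\left(-\frac m2\begin{pmatrix}u_j\\v_j\end{pmatrix}^T\Lambda_j\begin{pmatrix}u_j\\v_j\end{pmatrix}\right),\qquad
\Lambda_j=\begin{pmatrix}(a+t_j^2)I&-t_jZ\\-t_jZ^T&(a^{-1}+t_j^2)I\end{pmatrix}. \tag{10}$$

*Step 2: The spectrum of $Z$.* Condition on any $(U,V)\in\mathcal K$. Let $g\in\mathbb R^n$ and $g'\in\mathbb R^p$ have independent $N(0,1/m)$ entries. The Sudakov–Fernique inequality gives
$$\mathbb E\|Z\|\le\mathbb E\max_{\|u\|=\|v\|=1}\big(u^TAv+\langle g,u\rangle+\langle g',v\rangle\big).$$
Let $x$ and $y$ be the lengths of the projections of $u$ and $v$ on the column and row spaces of $A$. These spaces have dimension $J=o(m)$, and $\|A\|\le1$. The right side is therefore at most
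$$\max_{0\le x,y\le1}\big\{xy+a^{1/2}(1-x^2/2)+a^{-1/2}(1-y^2/2)\big\}+o(1)\le a^{1/2}+a^{-1/2}+o(1).$$
By Gaussian concentration, the same bound holds for $\|Z\|$ with probability $1-o(1)$.

If $P_0$ projects onto the kernel of $A$, then $ZZ^T\succeq WP_0W^T$. The bound on the smallest singular value in Appendix C gives $ZZ^T\succeq(a+a^{-1}-2-o(1))I$ with probability $1-o(1)$. Consequently, with probability $1-o(1)$, the spectrum of
$$T=ZZ^T-(a+a^{-1})I$$
lies in $[-2-o(1),2+o(1)]$.

On this event, $S_j=(1+t_j^4)I-t_j^2T$ satisfies $S_j\succeq(\epsilon^2/2)I$ for large $m$. Taking a Schur complement shows that $cI\preceq\Lambda_j\preceq CI$ and
$$(\Lambda_j^{-1})_{11}=(a^{-1}+t_j^2)S_j^{-1},\qquad(\Lambda_j^{-1})_{12}=t_jS_j^{-1}Z. \tag{11}$$

The Marchenko–Pastur law (Appendix C) gives $m^{-1}\operatorname{tr}S_j^{-1}=a/(1+at_j^2)+o(1)$ in probability, uniformly in $j$. Hence $m^{-1}\operatorname{tr}(\Lambda_j^{-1})_{11}=1+o(1)$. Taking the traces of the diagonal blocks of $\Lambda_j\Lambda_j^{-1}=I$ gives
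$$(a+t_j^2)\operatorname{tr}(\Lambda_j^{-1})_{11}-n=(a^{-1}+t_j^2)\operatorname{tr}(\Lambda_j^{-1})_{22}-p.$$
So $m^{-1}\operatorname{tr}(\Lambda_j^{-1})_{22}=1+o(1)$ as well.

Call $Z$ *regular* if these spectral and trace estimates hold. Regularity has probability $1-o(1)$, uniformly on $\mathcal K$.

*Step 3: Removing the truncation.* Fix a regular $Z$. Let $\mathbb G_Z$ be the law under which the pairs $(u_j,v_j)$ are independent $N(0,\Lambda_j^{-1}/m)$ vectors. By (10), the posterior is $\mathbb G_Z$ conditioned on $\mathcal K$.

Under $\mathbb G_Z$, the means of $U^TU$ and $V^TV$ are diagonal, with diagonal entries $1+o(1)$. Each entry of these matrices has variance at most $C/m$. Chebyshev's inequality gives $\mathbb G_Z(\mathcal K^c)\le CJ^2/m=o(1)$. The posterior is thus within $o(1)$ of $\mathbb G_Z$ in total variation.

*Step 4: Comparing the signs.* Under $\mathbb G_Z$, the vector $(b,\ell)$ has law $N(0,\Sigma_\pm/m)$, where
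$$\Sigma_\pm=\sum_jE_j^\pm\Lambda_j^{-1}E_j^\pm,\qquad E_j^\pm=\operatorname{diag}(\beta_jI_n,\pm\gamma_jI_p).$$
The bounds on $\Lambda_j$, $\|\beta\|$ and $\|\gamma\|$ give $cI\preceq\Sigma_\pm\preceq CI$. The two matrices have the same diagonal blocks.

Let $\mathsf U_k$ be the Chebyshev polynomials of the second kind, so that $(1-2xs+s^2)^{-1}=\sum_k\mathsf U_k(x)s^k$. By (11), the upper off-diagonal block of $\Sigma_\pm$ is
$$\pm\sum_jq_jt_jS_j^{-1}Z=\pm\sum_{k\ge0}\mu_k(q)\,\mathsf U_k(T/2)\,Z .$$
For large $m$, regularity gives $\|\mathsf U_k(T/2)\|\le C(1+\epsilon)^k$ for all $k$. The series therefore converges, and (8) gives $\|\Sigma_+-\Sigma_-\|_F\le Cc_\epsilon$.

The Kullback–Leibler divergence between the two Gaussian laws is at most $C\|\Sigma_+-\Sigma_-\|_F^2$. For small $c_\epsilon$, their total variation distance is thus at most $1/4$. Integrating over the common law of $Z$, the two laws of $(Z,b,\ell)$ have distance at most $1/4+o(1)\le1/2$. Le Cam's inequality completes the proof. $\blacksquare$

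### B.3 Proof of Lemma B.3

By scaling, take $\rho=1$. Suppose that an odd polynomial $P$ of degree at most $2j-3$ satisfies $|P(t)-1/t|\le1/8$ on $[2,32j]$. Then $|P|\le1$ on this interval, and $P(2)\ge3/8$.

Let $F=\max_{|t|\le32j}|P(t)|$. Bernstein's inequality for polynomials gives
$$|P'(t)|\le\frac{2jF}{\sqrt{(32j)^2-4}}\le\frac F8\qquad(|t|\le2).$$
Since $P(0)=0$, we get $|P|\le F/4$ on $[-2,2]$. It follows that $F\le1$ and $P(2)\le1/4$, a contradiction.

By the Hahn–Banach theorem, there is a signed measure on $[2,32j]$ with the required norm and moments. Choose one that maximizes $\theta(q)$. The vector $(\theta(q),0,\dots,0)$ then lies on the boundary of the convex hull of
$$\{\pm(t^{-1},t,t^3,\dots,t^{2j-3}):2\le t\le32j\}\subset\mathbb R^j.$$
Carathéodory's theorem, applied in a supporting hyperplane, represents it with at most $j$ atoms. $\blacksquare$

## Appendix C. Standard Tools and a Harmonic Measure

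*Two-constants theorem* (Ransford, 1995). Let $F$ be holomorphic near the closure of a bounded domain containing $0$. Suppose that $|F|\le K_1$ on a Borel part of the boundary with harmonic measure $h$ at $0$, and that $|F|\le K_2$ on the rest. Then $|F(0)|\le K_1^hK_2^{1-h}$. Here $h$ is the probability that Brownian motion from $0$ first leaves the domain through that part.

*Smallest singular value* (Davidson and Szarek, 2001). The $n$-th singular value of an $n\times k$ standard Gaussian matrix is at least $\sqrt k-\sqrt n-x$ with probability at least $1-e^{-x^2/2}$. For $k<n$ this singular value is taken to be zero, and the bound is trivial.

*Marchenko–Pastur law* (Bai and Silverstein, 2010). If $a$ converges to a limit in $(0,1]$, again denoted $a$, the empirical spectral law of $WW^T-(a+a^{-1})I$ converges weakly in probability to a law $\mathsf m_a$ on $[-2,2]$. Its Stieltjes transform is given by
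$$\int\frac{d\mathsf m_a(x)}{1+s^2-sx}=\frac1{1+as}\qquad(0\le s<1).$$
Adding a matrix of rank $J$ to $W$ changes the empirical distribution function by at most $J/n$. In Section B.2, uniformity in $a$ follows by passing to subsequences. Uniformity in $s\le(1-\epsilon)^2$ follows from equicontinuity of the integrands near $[-2,2]$.

**Lemma C.1.** *For $0<\rho<1$, the harmonic measures defined in Appendices A and B satisfy*
$$\limsup_{\epsilon\to0}h'_\epsilon\le\frac4\pi\arctan\rho\le\liminf_{\epsilon\to0}h_\epsilon .$$

*Proof.* The map
$$\varphi(\xi)=\Big(\frac{\rho^2-\xi}{1-\rho^2\xi}\Big)^{1/2}$$
takes the unit disc with $[\rho^2,1)$ removed conformally onto the right half of the unit disc. The bounded harmonic function $(4/\pi)\operatorname{Re}\arctan\varphi$ has boundary value $1$ on the circle and $0$ on the slit. Since $\varphi(0)=\rho$, Brownian motion from $0$ reaches the circle before the slit with probability $(4/\pi)\arctan\rho$.

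Suppose that it reaches the circle first. Almost surely, it does so at a nonreal point and leaves the closed disc immediately afterwards. Its path up to the hitting time has positive distance from $[\rho^2,\infty)$. For all small $\epsilon$, it therefore leaves $\mathcal D_\epsilon$ through $\Gamma\cup\Gamma^*$.

Suppose that it reaches the slit first. Almost surely, it does so at a point of $(\rho^2,1)$, along a path contained in a compact subset of the open disc. For all small $\epsilon$, it therefore reaches $\{t^2:t\in I_\epsilon\}$ before the circle of radius $1/(1+\epsilon)$.

Fatou's lemma gives both inequalities. $\blacksquare$
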